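\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hex}{\mathrm{Hex}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\schw}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pg}{\mathsf{g}}
\newcommand{\db}{\bar\partial}
\newcommand{\ol}{\overline}
\newcommand{\Corr}[1]{\langle #1\rangle}
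\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Ising stress-energy tensor via an energy identity]{Convergence of the discrete
stress-energy tensor in the Ising model via an energy identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chelkak, Glazman and Smirnov constructed a discrete stress-energy tensor for the
critical Ising model on the faces of the honeycomb lattice, and showed that its
correlations converge to those of the conformal field theory with $c=1/2$.
We give a short self-contained proof of their three convergence theorems, in
arbitrary bounded simply connected domains. No earlier convergence result for
Ising observables is used. The main tool is one summation by parts, which shows
that $\db(f^2)$ is nonnegative, up to a small error, when $f$ is a lattice fermion.
This gives the a priori bounds, the boundary conditions on a rough boundary, and
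the behaviour at a spin insertion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Conformal Field Theory (CFT)~\cite{BPZ} predicts that the scaling limit of a
critical planar lattice model carries a holomorphic field~$T$, the stress-energy
tensor, whose transformation rule involves the Schwarzian derivative. For the Ising
model, the rigorous study of scaling limits in general domains began with the
convergence of fermionic observables~\cite{Smi10,CS12}. It was extended to the
energy density~\cite{HS13}, to spins~\cite{CI13,CHI15} and to all primary
fields~\cite{CHI21}, and a Virasoro action on lattice fields was found
in~\cite{HKV}. By deforming the honeycomb lattice, Chelkak, Glazman and
Smirnov~\cite{CGS} obtained an explicit lattice version of~$T$, a polynomial in
seven spins, and proved that it converges to the CFT field.

Their proof expresses the correlations of~$T$ through fermionic observables and
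then imports the convergence of these observables: from~\cite{HS13,CHI21} in the
bulk, from~\cite{CHI21} in the presence of a spin, and from~\cite{CS12,CI13} at the
boundary. The analytic difficulty lies in the imported results. Their simplest
treatment known to us is~\cite{CHI21}. It rests on Smirnov's discrete primitive
$H=\Im\int F^2dz$ of the square of an observable. One needs the sub- and
superharmonicity of~$H$, its modification at the boundary, estimates of discrete
harmonic measure, a theorem that recovers the regularity of~$F$ from bounds on~$H$,
and a discrete analogue of~$z^{-1/2}$.

The proof given here uses none of these. We put the fermions on the
\emph{vertices} of the honeycomb lattice. Their two-point function then inverts a
nearest-neighbour operator~$D$, and the boundary condition just says that functions
vanish outside the domain. Multiplying~$\ol{Df}$ by~$f$ and summing by parts gives
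\[
 \db(f^2)\;=\;\text{(a nonnegative measure)}\;+\;\text{(a source term)}\;+\;\text{(an error)}.
\]
The measure is the Dirichlet energy of~$f$, and the error is controlled by the same
energy. Since Dirichlet energy is conformally invariant, the identity can be read in
the unit disc, however rough the domain is. There it bounds~$f$, and it shows that
limits satisfy $\db(f^2)\ge0$ away from the source. This inequality contains both
the Riemann boundary condition and the condition at a spin. Dobrushin boundary
conditions need little extra work, because the full-plane kernel turns out to solve
the half-plane problem as well.

Several ingredients are not new. The representation by two Grassmann variables per
vertex appears in~\cite{BBJ} and in the work of Wolff~\cite{Wol}, and has its roots
in~\cite{Sam}. The links across a face in Section~\ref{sec:combi} are those
of~\cite{CGS}. The inequality $\db(f^2)\ge0$ is a weak form of Smirnov's
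subharmonicity of~$H$. The summation by parts is modelled on the energy estimate for
upwind finite volume schemes (see e.g.~\cite{VV}); norm bounds for the related
Kac--Ward operator were used by Lis~\cite{Lis}. Subtracting a full-plane kernel, and
proving uniqueness by integrating~$f^2$, follow~\cite{HS13}. What we add is the use
of the energy identity to control the scaling limit.

\subsection{Ising model: convergence statements}

Let $\varrho:=e^{i\pi/3}$ and $\wp:=\{1,\varrho,\dots,\varrho^5\}$. Let $\Hex_\delta$
be the honeycomb lattice with edges of length~$\delta$ and directions in~$\wp$. Faces
are identified with their centres, so adjacent faces are at distance
$\ell:=\sqrt3\,\delta$. Given a bounded simply connected domain~$\Omega$, let
$\Omega_\delta$ be the part of $\Hex_\delta$ enclosed by a cycle in~$\Omega$ of largest
area. Let~$V$ be the set of vertices strictly inside this cycle. A \emph{boundary edge}
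joins~$V$ to the cycle.

The spins $\sigma=\pm1$ live on the faces of $\Omega_\delta$. At the critical point, a
configuration has weight $x^{\#\text{edges separating opposite spins}}$ with
$x:=1/\sqrt3$. Under~$\E^+$ the faces along the cycle have spin~$+1$. Under the
Dobrushin expectation $\E^{b_\delta,b'_\delta}$ their spin changes sign exactly at two
boundary edges $b_\delta,b'_\delta$. We call $b\in\partial\Omega$ \emph{flat} if it is the
centre of an open half-disc in~$\Omega$ whose diameter lies in $\partial\Omega$ and has
outer normal $n_b\in\wp$. Neighbourhoods of~$b$ are taken in this half-disc.

\begin{definition}[\cite{CGS}]\label{def:T}
For a face~$w$ and $\rho\in\wp$, put $s_j:=\sigma(w)\sigma(w-i\ell\varrho^j\rho)$ and
$p:=(2-s_1)(2-s_2)+(2-s_4)(2-s_5)$. Then
\begin{gather*}
 \cT^{[\rho]}(w):=\frac1{3\sqrt3}-\frac1\pi+\frac{(1+s_0)(1+s_3)}{24\sqrt3}\,p
 +\frac{1-s_0s_3}{12\sqrt3}\,p-\frac{2-s_0-s_3}{2\sqrt3}\,,\\
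 T(w):=-\tfrac23\sum\nolimits_{\rho=1,\varrho^2,\varrho^4}\bar\rho^{\,2}\,\cT^{[\rho]}(w).
\end{gather*}
The energy density of an edge~$e$ between faces $e^\pm$ is
$\varepsilon(e):=\sigma(e^+)\sigma(e^-)-\frac23$.
\end{definition}

Let $\varphi$ map $\Omega$ conformally onto the unit disc~$\D$, and let $\schw\varphi$ be
its Schwarzian derivative. Set
\[
 \Corr{T(w)}^+_\Omega:=\frac{\schw\varphi(w)}{24},\qquad
 \Corr{T(w)}^{b,b'}_\Omega:=\frac{\schw\varphi(w)}{24}+\frac12
 \left[\frac{\varphi'(w)(\varphi(b)-\varphi(b'))}
 {(\varphi(w)-\varphi(b))(\varphi(w)-\varphi(b'))}\right]^2.
\]
Below, $w_\delta,w'_\delta,u_\delta$ are the faces containing $w,w',u$, and $e_\delta$ is an
edge closest to~$a$.

\begin{theorem}\label{thm:1}
Let $\Omega$ be a bounded simply connected domain. Let $b\ne b'$ be flat points and let
$b_\delta\to b$, $b'_\delta\to b'$ be boundary edges. For every $\rho\in\wp$, as $\delta\to0$,
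\[
 \delta^{-2}\E^+[\cT^{[\rho]}(w_\delta)]\to\tfrac3\pi\Re[(i\rho)^2\Corr{T(w)}^+_\Omega],\qquad
 \delta^{-2}\E^{b_\delta,b'_\delta}[\cT^{[\rho]}(w_\delta)]\to
 \tfrac3\pi\Re[(i\rho)^2\Corr{T(w)}^{b,b'}_\Omega],
\]
uniformly on compact subsets of\/~$\Omega$. Consequently
$\delta^{-2}\E^+[T(w_\delta)]\to\frac3\pi\Corr{T(w)}^+_\Omega$ and
$\delta^{-2}\E^{b_\delta,b'_\delta}[T(w_\delta)]\to\frac3\pi\Corr{T(w)}^{b,b'}_\Omega$.
The statements about\/ $\E^+$ need no flat points.
\end{theorem}

The same argument gives the other two convergence theorems of~\cite{CGS}. In both,
$\Omega$ is any bounded simply connected domain, and the convergence is uniform when the
marked points stay away from each other and from $\partial\Omega$.

\begin{theorem}\label{thm:2}
As $\delta\to0$,
\[
 \delta^{-4}\E^+[T(w_\delta)T(w'_\delta)]\to\frac9{\pi^2}\left[\Corr{T(w)}^+_\Omega
 \Corr{T(w')}^+_\Omega+\frac14\,\frac{\varphi'(w)^2\varphi'(w')^2}
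 {(\varphi(w)-\varphi(w'))^4}\right].
\]
\end{theorem}

\begin{theorem}\label{thm:3}
Let $\varphi_a:\Omega\to\D$ be a conformal map with $\varphi_a(a)=0$, and similarly for~$u$.
As $\delta\to0$,
\begin{align*}
 \delta^{-2}\,\frac{\E^+[T(w_\delta)\varepsilon(e_\delta)]}{\E^+[\varepsilon(e_\delta)]}
 &\to\frac3\pi\left[\Corr{T(w)}^+_\Omega+\frac12\,\frac{\varphi_a'(w)^2}{\varphi_a(w)^2}\right],\\
 \delta^{-2}\,\frac{\E^+[T(w_\delta)\sigma(u_\delta)]}{\E^+[\sigma(u_\delta)]}
 &\to\frac3\pi\left[\Corr{T(w)}^+_\Omega+\frac1{16}\,\frac{\varphi_u'(w)^2}{\varphi_u(w)^2}\right].
\end{align*}
\end{theorem}

\begin{remark}
The right-hand sides are the functions of \cite[Section~4]{CGS} in closed form. Two
conventions deserve mention. The constant $3/\pi$ requires $\delta$ to be the edge length,
as in the proofs of~\cite{CGS}; the introduction there uses the distance between faces.
Also, we fix the sign of $\Corr{T\sigma}$ by the operator product expansion stated
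in~\cite{CGS}, which means reading $\partial_z$ for $\partial_w$ in its definition there.
\end{remark}

Apart from textbook tools (Wick's rule, Sobolev and trace inequalities, Weyl's lemma), we
quote three classical results, each stated where it is used. They are the $L^4$ bound for
the Beurling transform, the interior estimates for discrete harmonic functions, and the
expansion of the potential kernel of a random walk.

\medskip\noindent\textbf{Organisation of the paper.}
Section~\ref{sec:combi} writes the fields of Definition~\ref{def:T} as fermionic bilinears.
Section~\ref{sec:cont} describes the limiting kernels. Section~\ref{sec:conv} contains the
energy identity and the proofs of Theorems~\ref{thm:1}--\ref{thm:3}. The full-plane kernel
is computed in the Appendix.

\section{Combinatorial section}\label{sec:combi}

The faces whose closures lie in $\Omega$ form clusters without holes, since $\Omega$ is simply
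connected. For small~$\delta$, the domain $\Omega_\delta$ is the cluster that covers most
of~$\Omega$. This gives the three geometric facts that we need.
\begin{itemize}
\item The three closed faces at any $v\in V$ lie in~$\Omega$.
\item Given a compact subset of~$\Omega$, all its vertices belong to~$V$ for small~$\delta$.
\item Near a flat point~$b$, the set $V$ consists of all vertices on one side of a line
through face centres, and all boundary edges have direction~$n_b$.
\end{itemize}

\subsection{Fermions on the vertices}

To treat $\sigma(u_\delta)$ together with the other fields, we give each edge a
sign~$\varsigma_e$. In the \emph{plain} setting $\varsigma_e\equiv1$. In the \emph{twisted}
setting, used only with~$\E^+$, we put $\varsigma_e=-1$ exactly on the edges crossed by a cut
from~$u_\delta$ to the boundary. The cut is kept away from the other marked points. The
product of~$\varsigma_e$ over the domain walls is then~$\sigma(u_\delta)$. Moving the cut only
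changes the signs of functions at some vertices. So in the twisted setting, functions on~$V$
are spinors: they live on the double cover branching at~$u_\delta$ and change sign between
the sheets.

For $n\in\wp$, let $P_n\xi:=\frac12(\xi+\bar n\bar\xi)$. This is the orthogonal projection
of~$\C$ onto $\eta\R$, where $\eta^2=\bar n$. Functions $f:V\to\C$ are extended by zero. For
$v\in V$ and an edge $e=(v,v+\delta n)$, put $\nabla_nf(v):=\varsigma_ef(v+\delta n)-f(v)$.
Define the real-linear operator
\begin{equation}\label{eq:D}
 Df(v):=f(v)-\tfrac23\sum_n\varsigma_eP_nf(v+\delta n)
 =-\tfrac13\sum_n\bigl(\nabla_nf(v)+\bar n\,\ol{\nabla_nf(v)}\bigr).
\end{equation}
The sums are over the three directions at~$v$, which satisfy $\sum n=\sum n^2=0$. Hence, for
a smooth function~$g$ and away from the boundary and the cut,
\begin{equation}\label{eq:taylor}
 Dg=-\delta\,\ol{\db g}+O(\delta^2).
\end{equation}
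Since $iP_n=P_{-n}i$, any two functions on~$V$ satisfy
\begin{equation}\label{eq:green}
 \sum\nolimits_v\Im(\ol{Df}\,g)=\sum\nolimits_v\Im(\bar f\,Dg).
\end{equation}

Attach two Grassmann generators $\psi_v[1],\psi_v[i]$ to each $v\in V$. Put
$\psi_v:=\psi_v[1]+i\psi_v[i]$ and $\psi_v[\xi]:=\Re(\bar\xi\psi_v)$; complex conjugation acts
on coefficients only. Then
\[
 \psi_v[\xi]\psi_v[\xi']=\Im(\bar\xi\xi')\,\omega_v,\qquad\text{where}\quad
 \omega_v:=\psi_v[1]\psi_v[i]=\tfrac i2\psi_v\bar\psi_v .
\]
A \emph{link} is a simple polygonal arc~$\gamma$ from $v\in V$ to another vertex $v'\in V$,
which starts and ends along lattice edges and otherwise avoids the graph induced on~$V$.
Edges of that graph are links. If $\gamma$ starts in the direction~$n$ and has total rotation
$\mathrm{wind}(\gamma)$, set
\[
 t_\gamma:=\psi_v[i\eta]\,\psi_{v'}[\eta e^{-\frac i2\mathrm{wind}(\gamma)}],\qquad\eta^2=\bar n .
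\]
This depends neither on the sign of~$\eta$ nor on the orientation of~$\gamma$. Let
$S:=\sum_v\omega_v+\frac23\sum_e\varsigma_et_e$, the second sum being over the edges
within~$V$. The Berezin integral~$\int$ extracts the coefficient of $\prod_v\omega_v$.

\begin{lemma}\label{lem:loops}
Let $\gamma_1,\dots,\gamma_m$ be disjoint links, away from the cut. Then
$\int e^S\prod_j\frac23t_{\gamma_j}$ is the sum of $x^{\#\mathrm{vertices}}\prod_e\varsigma_e$
over all families of disjoint simple loops formed by all the $\gamma_j$ and some edges
within~$V$.
\end{lemma}

\begin{proof}
Expand $e^S=\prod(1+\omega_v)\prod(1+\frac23\varsigma_et_e)$. In a contributing term, each
vertex is covered either by~$\omega_v$ or by exactly two links. The two links leave it along
different edges, since otherwise their factors at that vertex are proportional. So the links
form disjoint simple loops. Orient a loop and carry~$\eta$ along it. Each vertex gives
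$\psi_v[\eta]\psi_v[i\eta e^{\pm i\pi/6}]=\frac{\sqrt3}2\omega_v$, and
$\frac23\cdot\frac{\sqrt3}2=x$. At the starting vertex there are two more signs, which cancel.
The first factor has to be moved to the end of the product, and $\eta$ comes back as~$-\eta$
because a simple loop turns by~$\pm2\pi$.
\end{proof}

Thus $\int e^S$ is the Ising partition function, multiplied in the twisted setting by
$\E^+[\sigma(u_\delta)]$, which is positive by the high-temperature expansion. Put
$\Corr{\,\cdot\,}:=\int e^S(\,\cdot\,)/\int e^S$. Since $S$ is quadratic, Wick's rule applies.
Define real-linear maps $G(z,a):\C\to\C$ by
\begin{equation}\label{eq:G}
 G(z,a)\xi:=\Corr{\psi_z\,\psi_a[i\xi]}
 =-\tfrac i2\bigl(\bar\xi\Corr{\psi_z\psi_a}-\xi\Corr{\psi_z\bar\psi_a}\bigr).
\end{equation}
Then $G=D^{-1}$. Indeed, the odd derivation
$\psi_v[\xi']\mapsto\one_{v=z}\Im(\bar\nu\xi')$, where $\nu\in\C$, sends~$S$ to
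$-(D\psi)_z[\nu]$. Applying it to $e^S\psi_a[i\xi]$ and integrating gives
$\Corr{(D\psi)_z\,\psi_a[i\xi]}=\one_{z=a}\,\xi$.

\subsection{Stress-energy tensor via fermions}

Fix a face~$w$, a direction $\rho\in\wp$ and $\eta$ with $\eta^2=\bar\rho$. The vertices of~$w$
are $v_j:=w+\delta\varrho^j\rho$. Put
\[
 A_1:=\psi_{v_1}[\eta],\quad A_5:=\psi_{v_5}[\eta],\quad
 B_2:=\psi_{v_2}[i\eta],\quad B_4:=\psi_{v_4}[i\eta],
\]
\begin{equation}\label{eq:Q}
 Q^{[\rho]}:=\tfrac13A_5(A_1-A_5)-\tfrac13B_2(B_2-B_4)-\tfrac2{3\sqrt3}(B_2-B_4)(A_1-A_5).
\end{equation}
For a boundary edge~$b_\delta$ near a flat point~$b$, we also write $b_\delta$ for its endpoint
in~$V$. We put $L_b:=\psi_{b_\delta}[i\eta_b]$, where $\eta_b^2=\bar n_b$.

\begin{proposition}\label{prop:dict}
Consider a product of fields $\cT^{[\rho]}$ and~$\varepsilon$ at separated bulk points. Let
$\Pi$ be obtained from it by the substitutions
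\[
 \cT^{[\rho]}\ \leftrightarrow\ Q^{[\rho]}-\bigl(\tfrac1\pi-\tfrac1{3\sqrt3}\bigr),\qquad
 \varepsilon(e)\ \leftrightarrow\ -\tfrac43\bigl(t_e-\tfrac14\bigr).
\]
In the plain setting, the product has expectation $\Corr{\Pi}$ under\/~$\E^+$ and
$\Corr{\Pi L_bL_{b'}}/\Corr{L_bL_{b'}}$ under\/~$\E^{b_\delta,b'_\delta}$. In the twisted
setting, $\Corr{\Pi}$ equals
$\E^+[\,\cdot\;\sigma(u_\delta)]/\E^+[\sigma(u_\delta)]$ applied to the product.
\end{proposition}

\begin{proof}
Join $b_\delta$ to $b'_\delta$ by a link running outside the cycle. It closes the Dobrushin
interface into a simple loop, and its factor is $\pm L_bL_{b'}$. So Lemma~\ref{lem:loops}
covers all three cases, and it remains to identify the local fields.

By the lemma, $\frac23t_e$ is the indicator that $e$ lies on a domain wall. This gives the rule
for~$\varepsilon$. The edge $v_{j+4}v_{j+5}$ lies on a wall exactly when $s_j=-1$, so
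\[
 \tfrac12(1-s_0)\leftrightarrow\tfrac23B_4A_5,\qquad\tfrac12(1-s_3)\leftrightarrow\tfrac23B_2A_1 .
\]
Consider the midline of~$w$ joining the midpoints of $v_4v_5$ and $v_2v_1$. Completing it by
half-edges gives four links: $v_1\to v_5$ and $v_4\to v_2$, which turn by~$\pi$, and
$v_2\to v_5$ and $v_4\to v_1$, which turn by~$0$. Their factors are $A_5A_1$, $B_2B_4$,
$B_2A_5$ and $B_4A_1$, respectively.

Take the symmetric difference of a wall configuration with the boundary of the half of~$w$
that contains~$v_0$. This maps the configurations with $s_0=s_3=1$ bijectively to those using
the link $v_1\to v_5$, and multiplies the weight by $x^{1+s_1+s_2}$. It maps the configurations
with $s_0\ne s_3$ bijectively to those using $v_2\to v_5$ or $v_4\to v_1$, and multiplies the
weight by $x^{s_1+s_2}$. The other half of~$w$ is symmetric. Since $x^{s}=(2-s)/\sqrt3$ for
$s=\pm1$, adding the two halves gives
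\[
 \frac{(1+s_0)(1+s_3)}{12\sqrt3}\,p\leftrightarrow\tfrac23(A_5A_1+B_2B_4),\qquad
 \frac{1-s_0s_3}{6}\,p\leftrightarrow\tfrac43(B_2A_5+B_4A_1).
\]
Substituting into Definition~\ref{def:T} gives~\eqref{eq:Q}. The bijections are local, so they
can be performed at several faces independently.
\end{proof}

\subsection{Full-plane kernel}

The vertices of $\Hex_\delta$ form two triangular sublattices. A function is \emph{harmonic} at
a vertex if its value there is the mean over the six nearest vertices of the same sublattice.
Put $\lambda:=3\sqrt3/(2\pi)$. The next statement is a computation with $2\times2$ matrices,
carried out in the Appendix.

\begin{proposition}\label{prop:plane}
Consider $D$ on the whole lattice, with $\varsigma_e\equiv1$.
\begin{enumerate}
\item[(i)] If $Df=0$ within distance $4\delta$ of a vertex, then $f$ is harmonic there.
\item[(ii)] There is a kernel $G_0$ with $DG_0=\mathrm{Id}$ and
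$G_0(z,a)\xi=-\frac{\lambda\delta}2\,\frac{\bar\xi}{z-a}+O\bigl(\frac{\delta^2}{|z-a|^2}\bigr)$.
The pairing $\Corr{\,\cdot\,}_0$ that it defines through~\eqref{eq:G} is antisymmetric.
\item[(iii)] If $(a-\delta n,a)$ is an edge and $\eta^2=\bar n$, then
$P_nG_0(z,a)\eta=\frac34\eta\,\one_{z=a}$ for all $z\in a+i\ell n\Z$.
\item[(iv)] $\Corr{t_e}_0=\frac14$ and $\Corr{Q^{[\rho]}}_0=\frac1\pi-\frac1{3\sqrt3}$.
\end{enumerate}
\end{proposition}

\section{Correlation functions via fermions in continuum}\label{sec:cont}

Let $\Phi:=\varphi^{-1}$. The \emph{pull-back} of a function~$f$ on~$\Omega$ is
$\tilde f:=(f\circ\Phi)\sqrt{\Phi'}$. In the twisted setting we normalise $\varphi(u)=0$; in the
plain setting all mentions of~$u$ are to be ignored. The first lemma turns the inequality
$\db(f^2)\ge0$, understood in the sense of distributions, into pointwise conditions.

\begin{lemma}\label{lem:refl}
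{\rm(i)} Let $O$ be a small disc centred on $\partial\D$. Let $f\in L^2(O\cap\D)$ be holomorphic,
with $\db(f^2\one_\D)\ge0$ in~$O$. Then $f$ extends analytically across $O\cap\partial\D$, and
$\zeta f(\zeta)^2\le0$ there.

{\rm(ii)} Let $f\in L^2$ be a holomorphic spinor in a punctured neighbourhood of~$0$, with
$\db(f^2)\ge0$ in the full neighbourhood. Then $f=c\,\zeta^{-1/2}+O(|\zeta|^{1/2})$ with
$c\in\R$.
\end{lemma}

\begin{proof}
(i) Write $\zeta=e^{it}$ and $q(t):=\zeta f(\zeta)^2\one_{\Im t>0}$. The hypothesis says that
$i\db q$ is a nonnegative measure, supported on~$\R$. The reflection $q^*(t):=\ol{q(\bar t)}$
therefore satisfies $\db q^*=-\db q$. By Weyl's lemma $q+q^*$ is holomorphic. It extends~$q$,
and $i\db q=-\frac12(q+q^*)\,dt|_\R$, so it is nonpositive on~$\R$. In particular its real zeros
have even order, so $f$ extends as well.

(ii) Being integrable, $f^2$ has at most a simple pole $c^2/\zeta$. Then $\db(f^2)$ is the point
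mass $\pi c^2$ at~$0$, so $c$ is real.
\end{proof}

With $\zeta=\varphi(z)$ and $\alpha=\varphi(a)$, define in the plain setting
\[
 k(z,a):=\frac{\sqrt{\varphi'(z)}\sqrt{\varphi'(a)}}{\zeta-\alpha},\qquad
 k^\star(z,a):=\frac{\sqrt{\varphi'(z)}\,\ol{\sqrt{\varphi'(a)}}}{1-\zeta\bar\alpha}.
\]
In the twisted setting, multiply $k$ by $\frac12(\sqrt{\zeta/\alpha}+\sqrt{\alpha/\zeta})$ and
$k^\star$ by $\frac12(\sqrt{\zeta\bar\alpha}+1/\sqrt{\zeta\bar\alpha})$. Taylor expansion gives
\begin{equation}\label{eq:expand}
 k(z,a)=\frac1{z-a}+\Bigl(\frac{\schw\varphi(a)}{12}
 +\one_{\mathrm{twisted}}\,\frac{\varphi'(a)^2}{8\varphi(a)^2}\Bigr)(z-a)+O((z-a)^2).
\end{equation}

A \emph{source} $(a,\xi)$ is of one of two kinds. For a \emph{bulk source},
$a\in\Omega\setminus\{u\}$ and $\xi\in\C$. For a \emph{boundary source}, used only in the plain
setting, $a$ is flat and $\xi^2=\bar n_a$; note that $\varphi$ extends conformally across a flat
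point. Put
\[
 F^{a,\xi}:=-\tfrac\lambda2\bigl(\bar\xi\,k(\cdot,a)-\xi\,k^\star(\cdot,a)\bigr).
\]
For a boundary source, $\varphi'(a)n_a=|\varphi'(a)|\varphi(a)$, which gives
$F^{a,\xi}=-\lambda\bar\xi\,k(\cdot,a)$. So the principal part~$F^0$ of $F^{a,\xi}$ is
$-\frac\lambda2\bar\xi/(z-a)$ for a bulk source and $-\lambda\bar\xi/(z-a)$ for a boundary source.

\begin{lemma}\label{lem:unique}
$F^{a,\xi}$ is the only holomorphic function (spinor, in the twisted setting) $F$ in
$\Omega\setminus\{a,u\}$ such that:
\begin{enumerate}
\item[(a)] $\tilde F$ extends analytically across $\partial\D\setminus\{\varphi(a)\}$, and
$\zeta\tilde F(\zeta)^2\le0$ there;
\item[(b)] the pull-back of $F-F^0$ extends analytically to a neighbourhood of $\varphi(a)$;
\item[(c)] in the twisted setting, $\tilde F=c\,\zeta^{-1/2}+O(|\zeta|^{1/2})$ at~$0$, with
$c\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $|\zeta|=1$, the conjugate of $1/(\zeta-\alpha)$ is $\zeta/(1-\zeta\bar\alpha)$, and the two
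twisting factors are conjugate to each other. So $\ol{\tilde F}=-\zeta\tilde F$ for $F=F^{a,\xi}$,
which is~(a). Conditions (b) and~(c) are read off from the formula.

Conditions (a) and~(c) are real-linear. Hence the pull-back~$g$ of the difference of two
solutions satisfies both, and it is regular at $\varphi(a)$. The mean of $\zeta g^2$ over
$\partial\D$ is nonpositive by~(a). It also equals the residue of~$g^2$ at~$0$, which is $0$ or
$c^2\ge0$. So $g$ vanishes on $\partial\D$, and $g\equiv0$.
\end{proof}

\section{Convergence theorems}\label{sec:conv}

\subsection{The energy identity}

Let $\triangle_v$ be the triangle whose corners are the three faces at~$v$. It has side~$\ell$
and area $\frac{3\sqrt3}4\delta^2$. We regard a function on~$V$ as a function on the plane that
is constant on each $\triangle_v$, $v\in V$, and zero elsewhere. For an edge $e=(v,v+\delta n)$
put $|\nabla_ef|:=|\nabla_nf(v)|$. Let
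\[
 \cE(f):=\sum\nolimits_e|\nabla_ef|^2 ,
\]
where the sum \emph{includes the boundary edges}. Note that $f^2$, $|f|$ and $f\,\ol{Df}$ are
single-valued in the twisted setting too. Norms $\|\cdot\|_p$ are taken in $L^p(\D)$.

\begin{lemma}\label{lem:energy}
Let $f$ be a function on~$V$, let $\chi\in C^\infty(\C)$ and $h:=\chi\circ\varphi$. Let $h_e$ be
the mean of~$h$ over the side dual to~$e$. Then, with an absolute implied constant,
\begin{equation}\label{eq:energy}
 \int_\D\tilde f^2\,\db\chi+\frac\ell2\sum_eh_e|\nabla_ef|^2
 =\frac2\delta\int_\Omega hf\,\ol{Df}
 +O\bigl(\delta\,\cE(f)^{1/2}\|f\circ\Phi\|_4\|\nabla\chi\|_4\bigr).
\end{equation}
Moreover, for each $p<\infty$ there is an absolute constant $C_p$ such that
\begin{equation}\label{eq:sobolev}
 \|f\circ\Phi\|_p\le C_p\,\cE(f)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Consider
\[
 I:=-\sum_{v\in V}f(v)\sum_nh_e\bigl(\ol{\nabla_nf(v)}+n\nabla_nf(v)\bigr),
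 \qquad e=(v,v+\delta n).
\]
The two terms belonging to an edge from~$v$ to $v'=v+\delta n$ add up to
$h_e\bigl(|\nabla_ef|^2+nf(v)^2-nf(v')^2\bigr)$. By Stokes' formula,
$\sum_nnh_e=\frac2\ell\int_{\triangle_v}\db h$. Therefore
\[
 \frac\ell2\,I=\frac\ell2\sum_eh_e|\nabla_ef|^2+\int_\Omega f^2\,\db h ,
\]
which is the left-hand side of~\eqref{eq:energy} after the change of variables $\zeta=\varphi(z)$.

Now replace $h_e$ in~$I$ by the mean $h_v$ of~$h$ over $\triangle_v$. By~\eqref{eq:D}, this turns
$\frac\ell2I$ into $\frac{3\ell}2\sum_vh_vf\,\ol{Df}=\frac2\delta\int hf\,\ol{Df}$. The trace and
Poincar\'e inequalities on a triangle give $|h_e-h_v|\le C\|\nabla h\|_{L^2(\triangle_v)}$, with
an absolute constant by scale invariance. By Cauchy--Schwarz, the replacement costs at most
\[
 C\delta\,\cE(f)^{1/2}\|f\nabla h\|_{L^2(\Omega)}
 =C\delta\,\cE(f)^{1/2}\|(f\circ\Phi)\nabla\chi\|_2 .
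\]
H\"older's inequality completes the proof of~\eqref{eq:energy}.

For~\eqref{eq:sobolev}, let $W$ be the convolution of~$|f|$ with a standard radial mollifier of
radius $\delta/4$. It is supported in the faces adjacent to~$V$, so $W\in C_c^\infty(\Omega)$.
We have $|f|\le CW$, since a fixed share of the mollifier centred in a triangle stays in that
triangle. Also $\delta|\nabla W|$ is at most a constant times the sum of $|\nabla_ef|$ over a
bounded number of nearby edges, so $\int|\nabla W|^2\le C\cE(f)$. The function
$W\circ\Phi\in C_c^\infty(\D)$ has the same Dirichlet integral, and Sobolev's inequality in~$\D$
applies.
\end{proof}

\begin{proposition}\label{prop:stable}
Let $\Sigma\subset\Omega$ be a set on which $|\varphi'|$ is bounded below. Let $f_\delta$ be
functions on~$V$ with $|Df_\delta|\le C\delta\,\one_\Sigma$. Then:
\begin{enumerate}
\item[(i)] $\|\tilde f_\delta\|_{8/3}$ and $\delta\,\cE(f_\delta)$ are bounded as $\delta\to0$.
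\item[(ii)] If $f_\delta\to f$ almost everywhere, then $\tilde f_\delta\to\tilde f$ in $L^2(\D)$,
and $\db(\tilde f^2\one_\D)\ge0$ outside the closure of $\varphi(\Sigma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Put $J:=\delta^{-1}\int|f_\delta||Df_\delta|$. By assumption,
$J\le C\|\tilde f_\delta\|_{8/3}$. Taking $\chi=1$ in~\eqref{eq:energy} gives
$\delta\,\cE(f_\delta)\le CJ$. Next, for $g\in C_c^\infty(\D)$ take $\chi:=g*\frac1{\pi\zeta}$.
Then $\db\chi=g$ and
\[
 \|\chi\|_\infty+\|\nabla\chi\|_4\le C\|g\|_4 ,
\]
by H\"older's inequality and the boundedness of the Beurling transform $g\mapsto\partial\chi$
in $L^4(\C)$ \cite[Chapter~V]{Ahl}. Now \eqref{eq:energy} and~\eqref{eq:sobolev} give
$|\int\tilde f_\delta^2g|\le CJ\|g\|_4$. By duality,
\[
 \|\tilde f_\delta\|_{8/3}^2=\|\tilde f_\delta^2\|_{4/3}\le CJ\le C\|\tilde f_\delta\|_{8/3}.
\]

(ii) Almost everywhere convergence and the bound in $L^{8/3}$ give convergence in~$L^2$.
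Similarly, $\delta^{1/2}f_\delta\circ\Phi$ is bounded in~$L^8$ by~\eqref{eq:sobolev} and tends
to~$0$ almost everywhere, so it tends to~$0$ in~$L^4$. Hence the error in~\eqref{eq:energy}
tends to~$0$ for each fixed~$\chi$. If $\chi\ge0$ vanishes on $\varphi(\Sigma)$, the source term
is absent and $h_e\ge0$. Therefore $\int_\D\tilde f^2\,\db\chi\le0$.
\end{proof}

\subsection{Convergence of discrete kernels}

We use the classical interior estimates for discrete harmonic functions. If such functions on
triangular lattices of mesh tending to~$0$ are bounded in $L^2$ of a disc, then they and their
difference quotients of any fixed order are uniformly bounded on any smaller disc. This is the
argument of~\cite{CFL}: apply the discrete Caccioppoli inequality to successive differences.
See also \cite[Section~6.3]{LL}.

\begin{lemma}\label{lem:interior}
Suppose $Df_\delta=0$ in a disc not containing~$u$, and $f_\delta$ is bounded in $L^2$ there. Then
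a subsequence converges locally uniformly to a holomorphic function. Difference quotients along
each sublattice converge to its derivatives.
\end{lemma}

\begin{proof}
Move the cut away from the disc. By Proposition~\ref{prop:plane}(i) and the interior estimates,
a subsequence converges on each sublattice, with all difference quotients. The two limits agree,
because $f_\delta(v)=\frac23\sum_nP_nf_\delta(v+\delta n)$ and $\frac23\sum_nP_n=\mathrm{Id}$.
By \eqref{eq:green} and~\eqref{eq:taylor}, the limit~$f$ satisfies $\Im\int f\,\db g=0$ for all
complex test functions~$g$.
\end{proof}

Let $(a,\xi)$ be a source and let $a_\delta\to a$ be vertices of~$V$. For a boundary source we
require $a_\delta$ to be the endpoint of a boundary edge. In the twisted setting let
$u_\delta\to u$. Put $F_\delta:=\delta^{-1}G(\cdot,a_\delta)\xi$. In a small disc or
half-disc~$\cN$ around~$a$, define a function on~$V$ by
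\[
 F^0_\delta:=\delta^{-1}G_0(\cdot,a_\delta)\xi\quad\text{(bulk)},\qquad
 F^0_\delta:=2\delta^{-1}G_0(\cdot,a_\delta+\delta n_a)\xi\quad\text{(boundary)}.
\]
In both cases
\begin{equation}\label{eq:model}
 DF^0_\delta=\delta^{-1}\xi\,\one_{a_\delta}=DF_\delta\ \text{ in }\cN,\qquad
 F^0_\delta=F^0+o(1)\ \text{ on $V$, uniformly away from }a.
\end{equation}
Only the first identity for a boundary source needs comment. The pole now lies outside~$V$.
Setting the function to zero outside~$V$ changes~$D$ only at the endpoints~$v$ of boundary edges.
There it adds $\frac23P_{n_a}\bigl[2\delta^{-1}G_0(v+\delta n_a,a_\delta+\delta n_a)\xi\bigr]$,
which equals $\delta^{-1}\xi\,\one_{v=a_\delta}$ by Proposition~\ref{prop:plane}(iii).

\begin{theorem}\label{thm:kernel}
As $\delta\to0$, $F_\delta\to F^{a,\xi}$ locally uniformly in $\Omega\setminus\{a,u\}$. For a bulk
source, $F_\delta-F^0_\delta\to F^{a,\xi}-F^0$ uniformly near~$a$. In the plain setting, if
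$b\ne a$ is flat, then $\Im[\bar\eta_bF_\delta(b_\delta)]\to\Im[\bar\eta_bF^{a,\xi}(b)]$.
\end{theorem}

\begin{proof}
\emph{Compactness.} Let $\theta$ be a smooth real cut-off, supported in~$\cN$ and equal to~$1$
near~$a$. Put $f_\delta:=F_\delta-\theta F^0_\delta$. By~\eqref{eq:model},
$Df_\delta=-[D,\theta]F^0_\delta$, where
\begin{equation}\label{eq:comm}
 [D,\theta]F^0_\delta(v)=-\tfrac23\sum\nolimits_n
 \bigl(\theta(v+\delta n)-\theta(v)\bigr)P_nF^0_\delta(v+\delta n).
\end{equation}
This is $O(\delta)$ and is supported within $O(\delta)$ of the support of $\nabla\theta$. So
Proposition~\ref{prop:stable} applies, and $f_\delta$ is locally bounded in~$L^2$. Apply
Lemma~\ref{lem:interior} to $F_\delta$ away from~$a$ and, for a bulk source, to
$F_\delta-F^0_\delta$ near~$a$. Along a subsequence, $F_\delta$ converges to a holomorphic~$F$ in
$\Omega\setminus\{a,u\}$. For a bulk source, $F_\delta-F^0_\delta$ also converges near~$a$, so
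$F-F^0$ is regular at~$a$.

\emph{Identification.} Apply Proposition~\ref{prop:stable}(ii) and Lemma~\ref{lem:refl} to
$f=F-\theta F^0$. Since the support of~$\theta$ can be taken arbitrarily small, $F$ satisfies
conditions (a) and~(c) of Lemma~\ref{lem:unique}. For a boundary source, $f=F-F^0$ near~$a$, so
the same argument at the point $\varphi(a)$ gives~(b). Hence $F=F^{a,\xi}$, and the whole family
converges.

\emph{Boundary values.} By Proposition~\ref{prop:stable}(ii), $F_\delta\to F$ in $L^2$ near~$b$.
Now let $F^0_\delta$ and $\theta$ refer to the boundary source $(b,\eta_b)$, with $\theta$ radial,
nonincreasing and vanishing near~$a$. Apply~\eqref{eq:green} to $F_\delta$ and
$\theta F^0_\delta$. Since $DF_\delta=0$ on the support of~$\theta$, we get
\[
 \Im[\bar\eta_bF_\delta(b_\delta)]=\delta\sum\nolimits_v
 \Im\bigl(\ol{F_\delta}\,[D,\theta]F^0_\delta\bigr).
\]
By~\eqref{eq:comm}, $\delta^{-1}[D,\theta]F^0_\delta$ is bounded and tends to
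$-\ol{F^0\db\theta}$ at each interior point. So the right-hand side converges to
\[
 \frac4{3\sqrt3}\,\Im\int_\cN FF^0\,\db\theta
 =\int_\cN\Im[\bar\eta_bF(z)]\cdot\Bigl(-\frac2\pi\,\frac{\db\theta(z)}{z-b}\Bigr).
\]
The last factor is a probability density on the half-disc. The limit does not depend
on~$\theta$, and shrinking the support of~$\theta$ shows that it equals $\Im[\bar\eta_bF(b)]$.
\end{proof}

\begin{corollary}\label{cor:contr}
Locally uniformly for distinct $z,a\in\Omega\setminus\{u\}$,
\[
 \frac{\Corr{\psi_z\psi_a}}{-i\lambda\delta}\to k(z,a),\qquad
 \frac{\Corr{\psi_z\bar\psi_a}}{-i\lambda\delta}\to k^\star(z,a).
\]
With $\Corr{\,\cdot\,}-\Corr{\,\cdot\,}_0$ in place of $\Corr{\,\cdot\,}$, the same quantities
converge near the diagonal to $k-\frac1{z-a}$ and~$k^\star$. In both cases, all difference
quotients along sublattices, in both variables, converge to the corresponding derivatives.
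\end{corollary}

\begin{proof}
Use \eqref{eq:G} and Theorem~\ref{thm:kernel}. The convergence is locally uniform in~$a$ because
the sequence~$a_\delta$ was arbitrary. The functions are harmonic in~$z$, and by antisymmetry
also in~$a$. So the interior estimates apply to each variable in turn.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:1}}

All limits in Theorems~\ref{thm:1}--\ref{thm:3} are continuous in the marked points. So
uniformity follows if we allow arbitrary convergent sequences of marked faces and edges, which
we do.

By Propositions~\ref{prop:dict} and~\ref{prop:plane}(iv), the fields $\cT^{[\rho]}$ and
$\varepsilon$ correspond to $Q^{[\rho]}-\Corr{Q^{[\rho]}}_0$ and $-\frac43(t_e-\Corr{t_e}_0)$.
Expand a correlation by Wick's rule. The effect of the subtracted constants is that two factors
from the same field are contracted by $\Corr{\,\cdot\,}-\Corr{\,\cdot\,}_0$. By
Corollary~\ref{cor:contr}, Theorem~\ref{thm:kernel} and Lemma~\ref{lem:interior}, every
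contraction is then $\delta$ times a quantity that converges, together with its difference
quotients at bulk points. The limit is holomorphic in the position of each~$\psi$ and
antiholomorphic in the position of each~$\bar\psi$.

To leading order we may therefore replace all factors of a field by their values at one point,
and differences by derivatives. We write $\approx$ for this replacement. Since
$v_1-v_5=v_2-v_4=i\ell\rho$,
\[
 A_1-A_5\approx\ell\psi'[\eta],\qquad B_2-B_4\approx\ell\psi'[i\eta],\qquad
 \text{where }\psi':=i\rho\,\partial\psi(w).
\]
The last term of~\eqref{eq:Q} contains two differences, so it is smaller than the others by a
factor~$\delta$. Thus
\[
 \cT^{[\rho]}\approx\tfrac\ell3\bigl(\psi[\eta]\psi'[\eta]-\psi[i\eta]\psi'[i\eta]\bigr)
 =\tfrac\ell3\Re(i\rho^2\,\psi\partial\psi).
\]
Likewise $t_e\approx\psi[i\eta]\psi[\eta]=-\frac i2\psi\bar\psi$. With
$\Theta:=\psi\partial\psi/(2i\lambda\delta)$, we obtain
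\begin{equation}\label{eq:fields}
 \delta^{-2}\cT^{[\rho]}\approx\tfrac3\pi\Re[(i\rho)^2\Theta],\qquad
 \delta^{-2}T\approx\tfrac3\pi\Theta,\qquad\varepsilon\approx\tfrac{2i}3\psi\bar\psi .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:1} for `$+$' boundary conditions]
By Corollary~\ref{cor:contr},
\begin{equation}\label{eq:onept}
 \Corr{\Theta(w)}\to-\tfrac12\,\partial_a\Bigl[k(z,a)-\frac1{z-a}\Bigr]_{z=a=w}.
\end{equation}
In the plain setting this equals $\frac1{24}\schw\varphi(w)$ by~\eqref{eq:expand}.
\end{proof}

For the other cases, let $L_1,L_2$ be linear forms in the fermions located away from~$w$. Suppose
that $\Corr{\psi_zL_j}/(-i\lambda\delta)\to y_j(z)$ and
$\Corr{L_1L_2}/(-i\lambda\delta)\to y_{12}$. Wick's rule gives
\begin{equation}\label{eq:wick}
 \frac{\Corr{\Theta L_1L_2}-\Corr{\Theta}\Corr{L_1L_2}}{-i\lambda\delta}\ \to\
 \tfrac12(y_1\partial y_2-y_2\partial y_1)=\tfrac12\,y_1y_2\,\partial\log\frac{y_2}{y_1}\,.
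\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:1} for Dobrushin boundary conditions]
Take $L_1=L_b$ and $L_2=L_{b'}$. Theorem~\ref{thm:kernel} gives $y_1=-i\bar\eta_b\,k(\cdot,b)$ and
$y_2=-i\bar\eta_{b'}k(\cdot,b')$. It also shows that $\delta^{-1}\Corr{L_1L_2}$ tends to
$\Im[\bar\eta_bF(b)]$, where $F=F^{b',\eta_{b'}}$. The boundary condition in
Lemma~\ref{lem:unique}(a) says that $\bar\eta_bF(b)$ is purely imaginary. Hence
$y_{12}=-\bar\eta_b\bar\eta_{b'}k(b,b')\ne0$, and
\[
 \frac{y_1y_2}{y_{12}}=\partial\log\frac{y_2}{y_1}
 =\frac{\varphi'(w)(\varphi(b)-\varphi(b'))}{(\varphi(w)-\varphi(b))(\varphi(w)-\varphi(b'))}\,.
\]
By \eqref{eq:onept} and~\eqref{eq:wick},
$\Corr{\Theta L_1L_2}/\Corr{L_1L_2}\to\Corr{T(w)}^{b,b'}_\Omega$. As $L_1L_2$ is real,
\eqref{eq:fields} gives the claim.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:2} and~\ref{thm:3}}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
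Take $L_1=\psi(w')$ and $L_2=\partial\psi(w')$, so that $y_1=k(\cdot,w')$ and
$y_2=\partial_{w'}k(\cdot,w')$. By~\eqref{eq:wick},
\[
 \Corr{\Theta(w)\Theta(w')}-\Corr{\Theta(w)}\Corr{\Theta(w')}\to
 -\tfrac14k^2\,\partial_w\partial_{w'}\log k=\tfrac14k(w,w')^4 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
For the energy density, normalise $\varphi(a)=0$ and take $L_1=\psi(a)$, $L_2=\bar\psi(a)$. Then
$y_1=k(\cdot,a)$, $y_2=k^\star(\cdot,a)$ and $y_{12}=k^\star(a,a)=|\varphi'(a)|\ne0$. Both
$y_1y_2/y_{12}$ and $\partial\log(y_2/y_1)$ equal $\varphi'(w)/\varphi(w)$, and the claim follows
from \eqref{eq:fields}--\eqref{eq:wick}. For the spin, apply \eqref{eq:onept}
and~\eqref{eq:expand} in the twisted setting.
\end{proof}

\appendix
\section{Full-plane kernel on $\Hex$}

\begin{proof}[Proof of Proposition~\ref{prop:plane}]
The operator $D$ commutes with translations of the lattice and with the rotation
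$f(z)\mapsto\varrho^{1/2}f(\varrho z)$ about a face. Let $\Lambda_\pm$ be the sublattice of
vertices having an edge in the direction~$\pm1$. Introduce the shifts $Xf(z):=f(z+\delta/2)$ and
$Yf(z):=f(z+i\ell/2)$, and put
\[
 c:=Y+Y^{-1},\quad d:=Y-Y^{-1},\quad m:=2X^3+c+2X^{-3},\quad
 \Delta_\pm:=2cX^{\pm3}+c^2-8 .
\]
Then $d^2=c^2-4$, and $\Delta:=\frac12(\Delta_++\Delta_-)$ is the Laplacian of each sublattice.
In the basis $(1,i)$ of~$\C$, we have $Df=f-K_\pm f$ on~$\Lambda_\pm$, where
\[
 K_+=\frac1{6X}\begin{pmatrix}4X^3+c&-\sqrt3\,d\\-\sqrt3\,d&3c\end{pmatrix},\qquad
 K_-=\frac X6\begin{pmatrix}3c&-\sqrt3\,d\\-\sqrt3\,d&4X^{-3}+c\end{pmatrix}.
\]
Multiplying out gives the first of the two matrices
\[
 1-K_-K_+=-\frac16\begin{pmatrix}\Delta_+&-\sqrt3\,cd\\-dm/\sqrt3&\Delta_-\end{pmatrix},\qquad
 N:=\frac34\begin{pmatrix}\Delta_-&\sqrt3\,cd\\dm/\sqrt3&\Delta_+\end{pmatrix}.
\]
Since $\Delta_+\Delta_--cd^2m=-8\Delta$, their product in either order is $\Delta\cdot\mathrm{Id}$.

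(i) If $Df=0$, then $(1-K_-K_+)f=0$ on~$\Lambda_-$, and applying~$N$ gives $\Delta f=0$. For
$\Lambda_+$, rotate.

(ii) Let $\pg$ be the potential kernel of the triangular lattice of mesh~$\ell$, normalised by
$\Delta\pg=\one_0$ and $\pg(0)=0$. It has all the symmetries of that lattice, and
\[
 \pg(z)=\tfrac1{2\sqrt3\,\pi}\log|z/\delta|+\mathrm{const}+O(\delta^2/|z|^2),
\]
see \cite{FU} or \cite[Theorem~4.4.4]{LL}. For $a\in\Lambda_-$, define $G_0(z,a)$ as
$(N\pg)(z-a)$ on~$\Lambda_-$ and as $(K_+N\pg)(z-a)$ on~$\Lambda_+$. For $a\in\Lambda_+$, rotate.
Then $DG_0=\mathrm{Id}$. The entries of~$N$ annihilate constants. To first order, with
$\partial_1,\partial_2$ the coordinate derivatives,
\[
 N=\frac{9\delta}2\begin{pmatrix}-\partial_1&\partial_2\\\partial_2&\partial_1\end{pmatrix},
 \qquad\text{so that}\qquad
 (N\pg)(z)\,\xi=-\frac{\lambda\delta}2\,\frac{\bar\xi}z+O(\delta^2/|z|^2).
\]
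The same asymptotics holds on~$\Lambda_+$, because $K_+$ preserves constants.

By~(i) and the maximum principle, $G_0$ is the only decaying kernel with $DG_0=\mathrm{Id}$.
Hence it is covariant under the rotations. Antisymmetry is~\eqref{eq:green} for
$f=G_0(\cdot,a)\xi$ and $g=G_0(\cdot,a')\xi'$. That identity applies because the boundary terms
on a circle of radius~$R$ are $O(\delta/R)$.

(iii) By covariance we may take $n=\eta=1$, so that $a\in\Lambda_-$. Since $\pg$ is symmetric
about the imaginary axis,
\begin{equation}\label{eq:column}
 \Delta_-\pg=\Delta_+\pg=\Delta\pg=\one_0\qquad\text{on }i\ell\Z .
\end{equation}
The upper left entry of $N\pg$ is therefore $\frac34\one_0$ on this line, as claimed.

(iv) By symmetry, $\pg(i\ell)=\frac16$. Write $\pg_2:=\pg(2i\ell)$. In the Fourier representation
of~$\pg$, integrate out one variable and then substitute $y=\cos\frac t2$:
\[
 \pg_2=\frac1\pi\int_0^\pi\frac{(1-\cos2t)\,dt}{\sqrt{(6-2\cos t)^2-16\cos^2\frac t2}}
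 =\frac4\pi\int_0^1\frac{y^2\,dy}{\sqrt{4-y^2}}=\frac43-\frac{2\sqrt3}\pi .
\]
Take $\rho=\eta=1$, so that $v_1,v_5\in\Lambda_-$ and $v_2,v_4\in\Lambda_+$. By~\eqref{eq:G},
$\Corr{\psi_zA_j}_0=-G_0(z,v_j)\,i$. As $cd=Y^2-Y^{-2}$,
\[
 \Corr{A_5A_1}_0=-(N_{12}\pg)(-i\ell)=\tfrac{3\sqrt3}4\,\pg_2 .
\]
Next, $(K_+N)_{22}=\frac34X^2(2d^2-\Delta_-)$ and $v_2+\delta=v_1$. So
$\Corr{B_2A_j}_0=\frac34\bigl((\Delta_--2d^2)\pg\bigr)(v_1-v_j)$, and \eqref{eq:column} gives
\[
 \Corr{t_e}_0=\Corr{B_2A_1}_0=\tfrac14,\qquad\Corr{B_2A_5}_0=\tfrac12-\tfrac32\,\pg_2 .
\]
Rotation by~$\pi$ about~$w$ takes these three links to those with factors $B_2B_4$, $B_4A_5$ and
$B_4A_1$. Therefore
\[
 \Corr{Q^{[\rho]}}_0=\tfrac23\cdot\tfrac{3\sqrt3}4\,\pg_2
 -\tfrac4{3\sqrt3}\bigl(\tfrac32\,\pg_2-\tfrac14\bigr)
 =\tfrac1{3\sqrt3}-\tfrac1{2\sqrt3}\,\pg_2=\tfrac1\pi-\tfrac1{3\sqrt3}\,.\qedhere
\]
\end{proof}

\end{document}
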